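# The Optimal Convergence Rate of Value Iteration in Time-Bounded Weighted Timed Games

Claude

*Autonomous unpublished manuscript*

## Abstract

After $k$ rounds, value iteration gives the least cost that the minimising player of a weighted timed game can guarantee with at most $k$ transitions. Vialard and Ouaknine proved that it converges to the value in time-bounded games. Their bound on the number of rounds needed for precision $\epsilon$ is a power of $1/\epsilon$ whose exponent is doubly exponential in the size of the game.

We prove that the optimal exponent is $1$. We also determine how the worst-case number of rounds depends on the locations, the weights, the time bound and the clocks, up to a factor polynomial in the number of clocks.

## 1 Introduction

A weighted timed game (WTG) is played by Min and Max on a timed automaton [1] in which both waiting and taking transitions have a cost. Min wants to reach a goal cheaply and Max opposes her. The value is the infimum of the costs that Min can guarantee.

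Comparing the value with a threshold is undecidable [5], even with two clocks and a bound on the duration of plays [9]. In general, the value cannot be approximated either [8]. Approximation is possible for almost-divergent games [5, 7]. One of the methods used there is value iteration [2], whose $k$-th round solves the game in which Min must finish within $k$ transitions.

Vialard and Ouaknine [12] recently showed that value iteration also converges in time-bounded games. They obtain precision $\epsilon$ after a number of rounds of order $(1/\epsilon)^{2^{\tilde n}-1}$, where $\tilde n$ is the size of an exponentially large region game. They point out that this bound is not tight, and to our knowledge it has not been improved. The number of rounds also has a direct meaning: it is the number of discrete steps that a near-optimal controller needs.

In this paper, we determine this number. Consider a game with $n$ locations, $d$ clocks, time bound $T$, and $r$ distinct rates in a range of width $w$. If transition weights are non-negative, then
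$$360\,d\,F_d\cdot\frac{n\,r\,w\,T^2}{\epsilon}$$
rounds suffice, where $F_d=\Theta(d!/(\ln 2)^d)$ is the number of ordered partitions of a $d$-element set. Negative transition weights add a term that does not depend on $\epsilon$. We then construct games that attain the displayed bound up to a factor $O(d^4)$, in all parameters simultaneously.

**Structure of the article.** Section 3 shows how to round plays to a grid, with an error that does not depend on the number of transitions. Section 4 derives the upper bound and extends it to some games without a time bound. Section 5 gives the lower bounds. The longer proofs are in the appendices.

Several ingredients come from earlier work. Our grid game is a variant of the corner-point abstraction [4] and of its refinements [5, 7], and rounding timed runs goes back to [11]. Values are compared by matching plays, as in [12]. Negative cycles are handled with the switching strategies of [6]. In the lower bounds, challenges and the conversion of clock values into costs follow undecidability proofs such as [3], and the order of the clocks is used like a latest appearance record [10].

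## 2 Definitions

### 2.1 Weighted timed games

A **WTG** $\mathcal G$ has a finite set $\mathcal X$ of clocks and a finite set of locations. Each location belongs to Min or to Max, and some locations are goals. There are finitely many transitions $t=(\ell,C,Y,\ell')$, where $\ell$ is not a goal, $Y\subseteq\mathcal X$, and the guard $C$ is a conjunction of constraints $x\bowtie c$. Here $c\in\mathbb Z$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. We also allow diagonal constraints $x-y\bowtie c$, although the games of Section 5 do not use them. Each non-goal location has an integer **rate** $\mathsf{wt}(\ell)$, and each transition has an integer weight $\mathsf{wt}(t)$.

A configuration is a pair $(\ell,\nu)$ with $\nu\in\mathbb R_{\ge0}^{\mathcal X}$. The owner of $\ell$ makes a **move** by choosing a delay $s\ge0$ and a transition $t=(\ell,C,Y,\ell')$ with $\nu+s\models C$. The move leads to $(\ell',(\nu+s)[Y:=0])$ and has weight $s\cdot\mathsf{wt}(\ell)+\mathsf{wt}(t)$. A run is a sequence of moves, its duration is the sum of its delays, and a play is a maximal run. We assume that every reachable non-goal configuration has a move.

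A strategy of Min **guarantees** $v$ if every play consistent with it reaches a goal with total weight at most $v$. The **value** $\mathsf{Val}(c)$ is the infimum of what Min can guarantee from $c$.

We fix an initial configuration $c_0=(\ell_0,\nu_0)$. An integer $T\ge1$ is a **time bound** if every run from $c_0$ has duration at most $T$. We use the following parameters:

- $n$ is the number of locations and $d\ge1$ is the number of clocks;
- $r$ is the number of distinct rates;
- $w$ is the largest difference between two elements of $\{0\}\cup\{\text{rates}\}$, or $1$ if all rates are zero;
- $W$ is the largest absolute value of a transition weight.

The numbers $F_d$ satisfy $\sum_{j=0}^{d}\binom djF_j=2F_d$ and $F_d\le 2dF_{d-1}$ for $d\ge1$.

### 2.2 Regions

Two valuations lie in the same **region** if they satisfy the same constraints $x\bowtie c$ and $x-y\bowtie c$ for all $c\in\mathbb Z$. The closure $\overline R$ of a region $R$ is obtained by making its constraints non-strict. The **cell** of a clock in $R$ is the set of its values in $R$. It is an integer point or an open unit interval.

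A region $R'$ is a **time successor** of $R$ if $\nu+s\in R'$ for some $\nu\in R$ and $s\ge0$. Such a delay then exists for every $\nu\in R$ [1]. Guards are constant on regions, and $R[Y:=0]$ is a region.

### 2.3 Value iteration algorithm

**Definition 1.** At a goal, $\mathsf{opt}_k=0$ for all $k$. Elsewhere, $\mathsf{opt}_0=+\infty$, and $\mathsf{opt}_{k+1}(c)$ is the infimum (if Min owns $c$) or supremum (if Max does) of $a+\mathsf{opt}_k(c')$ over the moves from $c$, where $a$ is the weight of the move and $c'$ is its target. We write $N(\epsilon)$ for the least $k$ such that $\mathsf{opt}_k(c_0)\le\mathsf{Val}(c_0)+\epsilon$.

Equivalently, $\mathsf{opt}_k(c)$ is the infimum of what Min can guarantee within $k$ moves. It is non-increasing in $k$ and is at least $\mathsf{Val}(c)$.

The same definitions apply to **min-cost reachability games**, which are played on finite graphs with weighted edges.

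## 3 Rounding plays in bounded time

Let $\mathcal G$ have time bound $T$. Fix a positive integer $M$, and put $\delta=1/M$ and $\rho=(r+1)\delta$. We assume that $\rho\le 1/4$.

**Definition 2 (Grid game and region game).** The states of the **grid game** $\Gamma$ are the triples $(\ell,R,\mu)$, where $R$ is a region and $\mu\in\overline R$ has all its coordinates in $\delta\mathbb N$. Owners and goals are those of $\mathcal G$. A move consists of

- a transition $t=(\ell,C,Y,\ell')$,
- a time successor $R'$ of $R$ that satisfies $C$, and
- a delay $e\in\delta\mathbb N$ with $\mu+e\in\overline{R'}$.

It leads to $(\ell',R'[Y:=0],(\mu+e)[Y:=0])$ and has weight $e\cdot\mathsf{wt}(\ell)+\mathsf{wt}(t)$. The initial state is $q_0=(\ell_0,R_0,\mu_0)$, where $R_0\ni\nu_0$ and $\mu_0$ is $\nu_0$ rounded down to the grid.

The **region game** $\mathcal R$ is obtained by omitting $\mu$ and $e$, so that only transitions have weights. In both games we keep only the reachable states.

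Rounding down preserves non-strict integer constraints, so $\mu_0\in\overline{R_0}$. A run of $\mathcal G$ and a run of $\Gamma$ are **matched** if they use the same transitions and the same regions $R'$. We write $s_i$ and $e_i$ for their delays and $\ell_i$ for the location in which these delays are spent.

**Theorem 3 (Matching).** *Let $f$ be $\mathsf{wt}$ or $-\mathsf{wt}$. There is a rule that answers each move of $\mathcal G$ by a move of $\Gamma$, and each move of $\Gamma$ by a move of $\mathcal G$, with the following property. Whichever game moves first at each step, the runs from $c_0$ and $q_0$ stay matched, and at all times*
$$\Big|\sum_i(s_i-e_i)\Big|<\rho\qquad\text{and}\qquad\sum_i f(\ell_i)(s_i-e_i)\le 20\,dTw\rho .$$

*Proof idea.* We keep the lag between the two runs in a fixed window of width $\rho$, in which each rate has its own zone. Moving the lag towards the zone of the current rate makes the rounding errors telescope. Guards override this choice only when a clock is near a positive integer, and even then the lag stays in the window. See Appendix A. ∎

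In particular, every run of $\Gamma$ has duration less than $T+\rho$. Hence $\Gamma$ and $\mathcal R$ are finite, and they have no deadlocks. Let $U_k$ denote value iteration in $\Gamma$, and let $U=\inf_kU_k$.

**Corollary 4.** *We have $U(q_0)\le\mathsf{Val}(c_0)+20dTw\rho$. For all $k$, we have $\mathsf{opt}_k(c_0)\le U_k(q_0)+20dTw\rho$.*

*Proof.* Take a strategy that guarantees $v$ in $\mathcal G$, and use the rule for $f=-\mathsf{wt}$. Let $\mathcal G$ move first at Min's turns and $\Gamma$ move first at Max's turns. This defines a strategy that guarantees $v+20dTw\rho$ in $\Gamma$. By König's lemma, its plays have bounded length. This proves the first inequality. For the second, exchange the two games and take $f=\mathsf{wt}$. The number of moves is preserved. ∎

## 4 Convergence speed of value iteration

Our main upper bound is the following.

**Theorem 5.** *Let $\mathcal G$ have time bound $T$, and let $\mathsf{Val}(c_0)$ be finite. For $0<\epsilon\le w$,*
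$$N(\epsilon)\ \le\ 360\,dF_d\cdot\frac{n\,r\,w\,T^2}{\epsilon}+B .$$
*Here $B=0$ if no transition has negative weight. In general, $B=O(dF_d^2n^2TW+F_dnwT)$, with an absolute constant.*

### 4.1 Counting states along a path

The grid game has many states, but a path can visit only a few of them at each instant. Put
$$S=4nF_d,\qquad P=S\,(TM+r+2+4dT),\qquad P_0=5dTS .$$

**Lemma 6.** *Simple paths of $\Gamma$ from $q_0$ have fewer than $P$ moves. Simple paths of $\mathcal R$ have fewer than $P_0$ moves. Simple cycles of either game have at most $S$ moves, and those of $\Gamma$ have duration $0$.*

*Proof idea.* As long as grid time stands still and no clock passes a positive integer, a state is essentially determined by its location and by the order of the recent resets. See Appendix B.1. ∎

### 4.2 Short optimal strategies

The next lemma gives the negative-cycle strategies of [6] in the form we need.

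**Lemma 7.** *In a min-cost reachability game, let $\pi$ be any iterate of value iteration. Min has a positional strategy with the following properties from states where $\pi$ is finite. Every consistent move $q\to q'$ of weight $a$ satisfies $a+\pi(q')\le\pi(q)$, and every consistent cycle has negative weight.*

*Proof.* Let $V_k$ be the iterates, with $\pi=V_{k_0}$. The rank of $q$ is the least $k$ with $V_k(q)=\pi(q)$. At a non-goal state of rank $k$, Min plays a move that attains $V_k(q)$. Every consistent move from a state of rank $k$, by either player, satisfies
$$\pi(q)\ge a+V_{k-1}(q')\ge a+\pi(q').$$
If both inequalities are equalities, then $q'$ has rank less than $k$. This cannot happen at every move of a cycle. ∎

**Proposition 8.** *If $U(q_0)$ is finite, then $U_k(q_0)=U(q_0)$ for all $k\ge P+B$, with $B$ as in Theorem 5.*

*Proof.* Weights lie in $\delta\mathbb Z$, so some iterate $\pi$ has $\pi(q_0)=U(q_0)$. Suppose that no transition has negative weight. By Lemma 6, no cycle of $\Gamma$ is negative. All plays consistent with the strategy of Lemma 7 are therefore simple paths. They reach a goal within $P$ moves, with weight at most $U(q_0)$. Negative transition weights are treated in Appendix B.2. ∎

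*Proof of Theorem 5.* Take $M=\lceil 80\,drwT/\epsilon\rceil$. Then $80drT\le M\le 81drwT/\epsilon$, so $\rho\le1/4$ and $40dTw\rho\le\epsilon$. By Corollary 4, $U(q_0)$ is finite. For $k\ge P+B$, Proposition 8 and Corollary 4 give
$$\mathsf{opt}_k(c_0)\le U(q_0)+\epsilon/2\le\mathsf{Val}(c_0)+\epsilon .$$
Finally, $r+2+4dT\le 7drT\le TM/10$. Hence $P\le 1.1\,STM\le 360\,dF_d\,nrwT^2/\epsilon$. ∎

The proof also shows that $U(q_0)$ is within $\epsilon/2$ of the value. The iteration can thus be run on the finite game $\Gamma$, whose size is singly exponential in the binary encodings of $\mathcal G$, $c_0$, $T$ and $\epsilon$.

### 4.3 Games without a time bound

Only the duration of Min's good strategies matters. For an arbitrary WTG, let $\mathsf{Val}^T(c_0)$ be the infimum of what Min can guarantee while reaching a goal within $T$ time units.

**Corollary 9.** *If $\mathsf{Val}^T(c_0)$ is finite and $0<\epsilon\le w$, then $\mathsf{opt}_k(c_0)\le\mathsf{Val}^T(c_0)+\epsilon$ as soon as $k$ reaches the bound of Theorem 5 for $n+1$ locations and $d+1$ clocks. In particular, the error is $O(1/k)$ in every WTG with positive rates, non-negative transition weights and finite value.*

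*Proof.* Add a clock $u$ that starts at $0$ and is never reset. Add a non-goal sink with a self-loop and one of the existing rates. Every transition gets the guard $u\le T$, and Min may move to the sink from each of her locations.

For each transition of Max with guard $C$, add a transition to the sink guarded by "$u=T$ and $C$ holds after some positive delay". Eliminating the delay turns this into a conjunction of possibly diagonal constraints. Max can now reach the sink exactly when he had a move ending after time $T$.

The new game has time bound $T$ and value $\mathsf{Val}^T(c_0)$, and its iterates are at least those of $\mathcal G$. Apply Theorem 5.

For the last claim, the weight of a run is at least its duration. So $\mathsf{Val}^T(c_0)=\mathsf{Val}(c_0)$ for $T=\lfloor\mathsf{Val}(c_0)\rfloor+1$. ∎

## 5 Optimality of the bound

**Theorem 10.** *There is an absolute constant $c>0$ such that the following holds for all $d\ge4$ and $T\ge40$. Each game below has $d$ clocks, at most $n$ locations, time bound $T$ and finite value.*

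*(a) For every $w\ge1$ and every sufficiently large $n$, there is a game with rates in $\{0,w\}$ and zero transition weights such that*
$$\mathsf{opt}_k(c_0)-\mathsf{Val}(c_0)\ \ge\ cF_{d-3}\cdot\frac{n\,w\,T^2}{k}\qquad\text{for all }k\ge1 .$$

*(b) For every $r\ge4$, every sufficiently large real $p$, and then every sufficiently large $n$, there is a game with non-negative weights and at most $r$ rates such that, for $\epsilon=w/p$,*
$$N(\epsilon)\ \ge\ cF_{d-3}\cdot\frac{n\,r\,w\,T^2}{\epsilon}.$$

*(c) For every $W\ge1$ and every sufficiently large $n$, there is a game with zero rates and transition weights in $[-W,W]$ such that $N(1)\ge cF_{d-3}^2\,n^2\,TW$.*

Part (a) shows that a single game can have error of order $1/k$ for all large $k$. Since $F_d\le 8d^3F_{d-3}$, part (b) matches the first term of Theorem 5 up to $O(d^4)$. Part (c) matches the term $dF_d^2n^2TW$ up to $O(d^7)$. The remaining term $F_dnwT$ is dominated by the first one when $\epsilon\le1$.

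*Proof idea.* All three games use a module, the *toll*, that takes $\Omega(nF_{d-3})$ moves to cross.

In (a), Min must cross the toll often, because Max may pick one gap between crossings and charge her for it $\Omega(T)$ times.

In (b), Min must follow a schedule of period $\delta$. Max chooses the rate as a function of her lag and gains whenever she skips a step. She could escape only through a lag of order $r\delta$, for which she would be charged $\Omega(T)$ times.

In (c), Min must repeat a long cycle of weight $-1$ until she has paid for a long and expensive exit. See Appendix C. ∎

## Conclusion

In time-bounded weighted timed games, value iteration has worst-case error $\Theta(1/k)$. With non-negative transition weights, the worst-case number of rounds for precision $\epsilon$ is $F_d\,nrwT^2/\epsilon$, up to a factor polynomial in $d$, once $w/\epsilon$ and then $n$ are large.

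Besides this polynomial factor, one question remains. The game in Theorem 10(b) depends on the ratio $w/\epsilon$. We do not know whether the factor $r$ is still needed when the game is fixed and $\epsilon$ tends to $0$.

## A Proofs of Section 3

We prove Theorem 3.

**Available delays.** Let $R'$ be a time successor of $R$, and let $[x^-,x^+]$ be the closure of the cell of $x$ in $R'$. For $\xi\in\overline R$, put
$$\alpha(\xi)=\max\big(0,\ \max_x(x^--\xi(x))\big),\qquad \beta(\xi)=\min_x(x^+-\xi(x)),\qquad I(\xi)=[\alpha(\xi),\beta(\xi)].$$
Delays do not change differences between clocks. So for $\nu\in R$, the delays leading into $R'$ form a non-empty interval with closure $I(\nu)$. For $\mu\in\overline R$, the delays leading into $\overline{R'}$ are exactly those in $I(\mu)$, which is non-empty by continuity. If $\mu$ is on the grid, so are the endpoints of $I(\mu)$.

**The invariant.** Define the **lag** $\Lambda=\delta+\sum_i(s_i-e_i)$. With $\nu$ and $\mu$ the current valuations, we maintain
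$$\Lambda\in(0,\rho)\qquad\text{and}\qquad\Lambda-\nu(x)+\mu(x)\in(0,\rho)\ \text{ for every clock }x. \tag{1}$$
This holds initially, and it implies the first inequality of the theorem. The second quantity is unchanged by a pair of delays, and it equals the lag just after $x$ is reset. It therefore suffices to keep the lag in $(0,\rho)$.

A difference of two maxima, or of two minima, lies between the smallest and the largest termwise difference. Thus (1) gives
$$\Lambda+\alpha(\nu)-\alpha(\mu)\in(0,\rho)\qquad\text{and}\qquad\Lambda+\beta(\nu)-\beta(\mu)\in(0,\rho). \tag{2}$$

**The potential.** Let $f_1>\dots>f_r$ be the values of $f$, and let $Z_j=((j-1)\delta,j\delta]$. Define $g=f_j$ on $Z_j$ and $g=f_r$ on $(r\delta,\rho)$. Put $\Phi(y)=\int_0^yg$.

Consider a step from a location where $f=f_j$, which changes the lag from $\Lambda$ to $\Lambda'=\Lambda+s-e$. Its **defect** is
$$f_j\,(s-e)-\Phi(\Lambda')+\Phi(\Lambda)=\int_\Lambda^{\Lambda'}(f_j-g).$$
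The defect is always at most $w|\Lambda'-\Lambda|$. The function $y\mapsto f_jy-\Phi(y)$ is convex and is minimal on $Z_j$. Hence the defect is at most $0$ when $\Lambda'$ lies in the convex hull of $Z_j\cup\{\Lambda\}$.

Call a step **critical** if, at the end of its delay, the grid value of some clock is within $\rho$ of a positive integer.

The answer to a move always uses the same transition and the same region $R'$. If $x^+=0$ for some clock $x$, both delays are $0$ and so is the defect. Assume from now on that $x^+\ge1$ for all $x$.

**Answering a delay $s$ of $\mathcal G$.** Let $e^*$ be the least element of $\delta\mathbb N$ such that $\Lambda^*:=\Lambda+s-e^*\le j\delta$. Either $\Lambda^*\in Z_j$, or $e^*=0$ and $\Lambda\le\Lambda^*\le j\delta$. In both cases $\Lambda^*$ lies in the convex hull above, and hence in $(0,\rho)$. We answer with the point $e$ of $I(\mu)$ closest to $e^*$.

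- If $e=e^*$, the defect is at most $0$.
- If $e^*<\alpha(\mu)=e$, then $\Lambda+\alpha(\nu)-\alpha(\mu)\le\Lambda'<\Lambda^*$. Some clock has $\mu(x)+e=x^->0$.
- If $e^*>\beta(\mu)=e$, then $\Lambda^*<\Lambda'\le\Lambda+\beta(\nu)-\beta(\mu)$. Some clock has $\mu(x)+e=x^+$.

By (2), $\Lambda'\in(0,\rho)$ in every case. In the last two cases the step is critical.

**Answering a delay $e$ of $\Gamma$.** Let $s^*$ be the point of $I(\nu)$ closest to $e$, and put $\Lambda^*=\Lambda+s^*-e$.

- If $s^*=e$, then $\Lambda^*=\Lambda$.
- If $e<\alpha(\nu)=s^*$, then $\Lambda<\Lambda^*\le\Lambda+\alpha(\nu)-\alpha(\mu)$. Some clock has $\nu(x)+s^*=x^->0$.
- If $e>\beta(\nu)=s^*$, then $\Lambda+\beta(\nu)-\beta(\mu)\le\Lambda^*<\Lambda$. Some clock has $\nu(x)+s^*=x^+$.

By (2), $\Lambda^*\in(0,\rho)$. In the last two cases the step is critical, since
$$(\mu(x)+e)-(\nu(x)+s^*)=(\Lambda-\nu(x)+\mu(x))-\Lambda^*\in(-\rho,\rho).$$
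At the $i$-th step ($i\ge1$), we answer with a delay $s$ that leads into $R'$ and is so close to $s^*$ that $\Lambda'\in(0,\rho)$ and $|s-s^*|\le2^{-i}\rho$.

**Summing the defects.** The non-critical steps have total defect at most $w\rho$, and $\Phi$ varies by at most $w\rho$. Therefore
$$\sum_if(\ell_i)(s_i-e_i)\le 2w\rho+w\sum_{i\text{ critical}}|s_i-e_i|. \tag{3}$$

Fix a clock $x$, and consider the grid times at which steps that are critical because of $x$ end. Two such times are at most $2\rho$ apart or at least $1/2$ apart. Indeed, if $x$ is reset in between, they are at least $1-\rho$ apart. Otherwise their difference is within $2\rho$ of an integer.

The grid run has duration less than $T+\rho$. So these times are covered by at most $2T+1\le3T$ intervals of length $2\rho$.

The steps that end in one such interval are consecutive. The first of them has $|s_i-e_i|<\rho$. The others have total grid delay at most $2\rho$, and hence, by (1), total real delay at most $3\rho$. Each interval thus contributes at most $6\rho$ to the sum in (3). The right-hand side of (3) is at most $(2+18dT)w\rho\le20dTw\rho$. ∎

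## B Proofs of Section 4

### B.1 Proof of Lemma 6

Every path of $\mathcal R$ from the initial state lifts to a run of $\Gamma$. By Theorem 3, every run of $\Gamma$ is matched by a run of $\mathcal G$. Fix such a pair of runs.

Call a step an **event** if its real delay is positive and some clock takes a positive integer value during this delay, endpoints included. The instants at which a given clock has such a value are at least $1$ apart. Each instant belongs to at most two positive delays. So there are at most $2d(T+1)\le4dT$ events.

Consider a stretch of consecutive steps without events. At any point of it, let $Y$ be the set of clocks that were zero at its start or have been reset since. Then:

- the clocks in $Y$ are smaller than $1$;
- the clocks outside $Y$ have kept their cells and their mutual differences;
- for $x\notin Y$ and $y\in Y$, the difference $x-y$ is a value that $x$ took during the stretch, so it lies in the cell of $x$.

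The current region is therefore determined by $Y$, by the ordered partition of $Y$ according to clock values, and by whether the smallest of these values is zero. The stretch visits at most $2n\sum_j\binom djF_j=S$ pairs $(\ell,R)$.

Suppose moreover that all grid delays in the stretch are zero. Then $\mu$ is zero on $Y$ and unchanged elsewhere, so the stretch visits at most $S$ states of $\Gamma$.

Removing the events cuts a run into at most $1+4dT\le 5dT$ stretches. This gives the bound $P_0$. Fewer than $(T+\rho)/\delta=TM+r+1$ steps have a positive grid delay. Removing these as well gives the bound $P$.

Finally, repeat a simple cycle many times. The number of removed steps stays bounded, so some repetition lies inside a single stretch. The claims about cycles follow. ∎

### B.2 Proof of Proposition 8 with negative transition weights

Here $W\ge1$. Put $D=P_0W$ and $H=w(T+1)$. Let $V_k$ denote value iteration in $\mathcal R$, and let $V=\inf_kV_k$.

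Along a run, we erase each simple cycle as soon as it closes, which leaves a simple path. If the run is consistent with a positional strategy, so are the path and the erased cycles. Cycles of $\mathcal R$ have integer weights. So do those of $\Gamma$, since they have duration $0$. Under a strategy from Lemma 7, each erased cycle therefore has weight at most $-1$.

**The region game.** Let $\bar q$ be a state of $\mathcal R$ with $V(\bar q)<+\infty$. We establish three facts.

1. *Min can reach a goal within $P_0$ moves, with weight at most $D$.* She plays an attractor strategy, which never repeats a state.

2. *For every integer $v\ge V(\bar q)$, she can guarantee $v$ within $2P_0+S(2D+|v|)$ moves.* Choose $k$ with $V_k(\bar q)\le v$, and apply Lemma 7 to $V_k$. She follows that strategy until a goal is reached or $2D+|v|$ cycles have been erased. In the first case the weight is at most $v$. In the second she switches to fact 1, and the total weight is at most $D-(2D+|v|)+D\le v$.

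3. *If $V(\bar q)<-D$, then $V(\bar q)=-\infty$.* Choose $k$ with $V_k(\bar q)<-D$. No play consistent with the strategy of Lemma 7 reaches a goal: erasing its cycles would give a consistent simple play of weight less than $-D$. Min can therefore accumulate as many negative cycles as she likes before switching to fact 1.

**From $\mathcal R$ to $\Gamma$.** Moves of $\Gamma$ project to moves of $\mathcal R$, and every move of $\mathcal R$ lifts. Delays contribute at most $H$ in absolute value to the weight of any path of $\Gamma$. Strategies thus transfer in both directions with a loss of at most $H$.

By facts 1 and 3, the finite values of $U$ lie in $[-D-H,\,D+H]$. Fact 2, applied with $\lceil v+H\rceil$, gives the following.

> $(*)$ If $U(q)\le v$ for a real number $v$, then Min can guarantee $v+2H+1$ from $q$ within $O(S(D+H+|v|))$ moves.

**The strategy.** Choose an iterate $\pi$ of $\Gamma$ that equals $U$ wherever $U$ is finite. Min follows the strategy of Lemma 7 from $q_0$. She stops when a goal is reached, or $2H+1$ cycles have been erased, or a state with $U=-\infty$ is entered. This takes at most $P+S(2H+1)$ moves. Let $q$ be the state reached and $\omega$ the weight accumulated.

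- If $q$ is a goal, then $\omega\le U(q_0)$.
- If $q$ is not a goal and $U(q)$ is finite, then $\omega\le U(q_0)-U(q)-(2H+1)$. She applies $(*)$ with $v=U(q)$.
- If $U(q)=-\infty$, the previous state $q'$ has finite value. Hence $\omega\le U(q_0)-U(q')+W+H\le U(q_0)+D+W+2H$. She applies $(*)$ with $v=-(D+W+4H+1)$.

In each case the total weight is at most $U(q_0)$. The number of moves is at most $P+O(S(D+H))$, and $S(D+H)=O(dF_d^2n^2TW+F_dnwT)$. ∎

## C Proofs of Section 5

### C.1 Two modules

Put $K=\lfloor T/4\rfloor$ and $F=F_{d-3}$. Then $K\ge10$ and $K\ge T/5$. The clocks are $u$, $x$, $z$ and $d-3$ **order clocks**, all initially zero. The clock $u$ is never reset. We adopt the following conventions.

- Every transition has the guard $u\le T$, so $T$ is a time bound.
- From each of her non-goal locations, Min can move to a non-goal sink with a self-loop.
- Every transition entering a location of Max resets $x$ and requires $u\le K$. Every transition leaving such a location requires $x=0$. Thus Max never waits.
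- Unspecified rates and weights are zero, and unspecified locations belong to Min.

**The toll.** List the ordered partitions of the order clocks as $\mathcal P_1,\dots,\mathcal P_F$. The toll has one **corridor**, which is a path of $h$ transitions. For each $\mathcal P_j=(Y_1,\dots,Y_m)$ it also has the following three parts.

- A **writing path** resets $Y_1,\dots,Y_m$ in turn and leads to the start of the corridor. The transition resetting $Y_{i+1}$ requires the clocks of $Y_i$ to be positive.
- A location $\mathsf{claim}_j$ of Max can be chosen by Min at the end of the corridor. There Max may accept, which leads to writing path $j+1$, or to the **exit** if $j=F$. He may instead challenge, which leads to checking path $j$.
- A **checking path** of $m$ transitions leads to a goal. Its $i$-th transition requires the clocks of $Y_i$ to equal $1$ and those of $Y_{i+1}\cup\dots\cup Y_m$ to be smaller than $1$.

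The toll is entered at writing path $1$. A claim is *true* if it names the writing path that was taken last.

**Lemma 11.** *If Min enters the toll before time $K$, she can cross it in an arbitrarily short time, with only true claims. If Max challenges one of them, she reaches a goal at no further cost. If Max challenges exactly the false claims, then a challenged play never reaches a goal, and each crossing passes through the corridor $F$ times.*

*Proof.* After writing path $j$, the order clocks are constant on each class of $\mathcal P_j$ and strictly decrease from one class to the next. The corridor preserves this order. Checking path $j'$ can be completed only if the order is $\mathcal P_{j'}$. It can be completed if this is the case and all order clocks are smaller than $1$. ∎

In each game below, the number of locations outside the corridors does not depend on $h$. For large $n$ we may therefore take $h\ge n/4$.

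**Lemma 12 (Probes).** *Let $k_1,k_2,C$ be integers with $|k_1|+|k_2|\le3K$ and $C\ge3K(K+1)w$. At any of his locations, Max can be offered a **probe**, which ends the game at additional cost $C+w(k_1u+k_2z)$. It uses rates $0$ and $w$ and non-negative transition weights. If $z<1$ at that location, the cost $Kwz$ can be obtained with zero transition weights.*

*Proof.* The entering transition branches on the integer parts of $u$ and $z$, which lie in $[0,K]$. At this moment $x=0$. There follow $|k_1|+|k_2|$ rounds, of which $|k_1|$ read $u$ and $|k_2|$ read $z$.

Suppose that round $j$ reads a clock whose initial value has integer part $a$ and fractional part $\varphi$. The round consists of two locations. The first is left when that clock equals $a+j$, and the second when $x=j$. The delays are forced to be $1-\varphi$ and $\varphi$.

Rates $(0,w)$ give cost $w\varphi$, and rates $(w,0)$ give cost $w-w\varphi$. We choose between them according to the sign of the coefficient. The total is $w(k_1u+k_2z)$ plus a constant that depends only on the branch and has absolute value at most $3K(K+1)w$. The weight of the entering transition corrects this constant to $C$. In the last case of the lemma, the constant is zero. The probe ends by time $4K\le T$. ∎

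In the lower bounds below, Max always challenges exactly the false claims.

### C.2 Proof of Theorem 10(a)

The game starts in the toll. From its exit, a transition with guard $z<1$ leads to a location $\mathsf{test}$ of Max. There he may probe at cost $Kwz$. If $u<K$, he may instead reset $z$ and re-enter the toll.

For any integer $m>K$, Min can arrive at $\mathsf{test}$ at the multiples of $K/m$. This guarantees $K^2w/m$, so the value is $0$.

Now fix $k$, and let $m=\lfloor k/(hF)\rfloor$. A play of at most $k$ moves crosses the toll at most $m$ times. If $m=0$, then $\mathsf{opt}_k(c_0)=+\infty$. Otherwise, Max probes as soon as $z\ge K/m$ or $u=K$.

The successive values of $z$ at $\mathsf{test}$ add up to $u$. So if the play reaches a goal within $k$ moves, then $z\ge K/m$ at the probe. Hence
$$\mathsf{opt}_k(c_0)\ge\frac{K^2w}{m}\ge\frac{K^2w\,hF}{k}\ge\frac{F\,nwT^2}{100\,k}.\qquad∎$$

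### C.3 Proof of Theorem 10(b)

**Parameters.** Let $m=\lfloor r/2\rfloor-1$, so that $m\ge r/5$. The **levels** are the integers $i\in[-m,m]$. For a positive integer $\gamma$ to be chosen later, put
$$a_i=(m+i)\gamma,\qquad w=(2m+1)\gamma,\qquad L=Kw .$$
The game uses only the $2m+2\le r$ rates $a_{-m},\dots,a_m,w$. For an integer $Q\ge m(m+1)$, put
$$J=2Km(2m+1)+1,\qquad\tau=\frac KJ,\qquad\delta=\frac{\tau}{2Q},\qquad\kappa=\frac\delta4,\qquad\zeta=\frac{\tau}{4m+4}.$$
The condition on $Q$ says that $\zeta\ge2m\kappa$.

The interval $[0,K]$ is divided into **epochs** $j=1,\dots,J$ of length $\tau$. The first half of epoch $j$ contains one *address* for each level, and the second half contains *ticks*:
$$A(j,i)=(j-1)\tau+(m+i+1)\zeta,\qquad\theta(j,q)=(j-\tfrac12)\tau+q\delta\quad(0\le q\le Q).$$
The toll is shared by all epochs and levels. Min records the current pair $(j,i)$ by resetting $z$ at time $A(j,i)$.

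We also define the baseline
$$b(j,i,t)=C+a_i(j\tau-t)-2w\tau j .$$
Here $C$ is a multiple of $\gamma$, large enough that $b\ge0$ for $t\in[0,K]$ and that Lemma 12 applies below.

**The game.** It starts in $\mathsf{store}(1,0)$. All locations of the toll have rate $w$, except those of the checking paths.

- $\mathsf{store}(j,i)$ has rate $a_i$. Its transition resets $z$ and leads to $\mathsf{wait}(j,i,0)$.
- $\mathsf{wait}(j,i,q)$ has rate $a_i$ and leads to $\mathsf{arr}(j,i,q)$.
- $\mathsf{arr}(j,i,q)$ belongs to Max. If $q<Q$, he may *continue* into the toll.
- At the exit of the toll, Min chooses any location $\mathsf{dep}(j,i,q)$ with $q<Q$. It belongs to Max, who may *continue* to $\mathsf{wait}(j,i,q+1)$.

The locations $\mathsf{arr}$ and $\mathsf{dep}$ are called **checkpoints**. At a checkpoint labelled $(j,i,q)$, with $\theta=\theta(j,q)$, Max has two further options.

- He may **probe** at cost
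$$b(j,i,\theta)+L|u-\theta|+L|u-z-A(j,i)| .$$
This is realised by four probes of Lemma 12, one for each choice of signs.
- If $j<J$, he may **switch** to $\mathsf{store}(j+1,i')$ for a level $i'$ with $|i'-i|\le1$. The transition has weight $b(j,i,\theta)-b(j+1,i',\theta)$, which is at least $2w\tau-\frac32w\tau\ge0$.

All weights are non-negative rational multiples of $\gamma$. We choose $\gamma$ so that they are integers.

**The excess.** Let $b_0=b(1,0,0)$. At any point before a probe or a challenge, let $(j,i)$ be the label of the last $\mathsf{store}$ location visited, and put
$$E=(\text{weight so far})+b(j,i,u)-b_0 .$$
At a checkpoint labelled $(j',i',q)$, write $\lambda=u-\theta(j',q)$. Call the label *correct* if $(j',i')=(j,i)$. Direct computation gives the following.

- Waiting at rate $a_i$ leaves $E$ unchanged.
- Spending time $s$ in the toll adds $(w-a_i)s\ge\gamma s$ to $E$.
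- At a correct label, switching to level $i''$ adds $(i-i'')\gamma\lambda$ to $E$.
- At a correct label, a probe gives total weight
$$b_0+E+a_i\lambda+L|\lambda|+L|u-z-A(j,i)|. \tag{4}$$

**The value is at most $b_0$.** Fix a small $\eta>0$. Min resets $z$ at time $A(j,i)$ and leaves $\mathsf{wait}(j,i,q)$ at time $\theta(j,q)$. She crosses each toll within time $\eta$, with true claims, and then repeats the label of the checkpoint she came from.

Every play has at most $JQ$ crossings and $J$ switches, and $|\lambda|\le\eta$ at all checkpoints. So $E=O(\eta)$. A probe gives $b_0+O(\eta)$ by (4), and a challenge gives at most $b_0+E$ because $b\ge0$. Letting $\eta\to0$ gives $0\le\mathsf{Val}(c_0)\le b_0$.

**Max's strategy.** At each checkpoint, Max applies the first rule that fits.

1. If the label is incorrect, or $|\lambda|>m\kappa$, or $|u-z-A(j,i)|>\zeta/4$, he probes.
2. If $\lambda+i\kappa\ge\kappa$, he switches to level $i-1$. If $\lambda+i\kappa\le-\kappa$, he switches to level $i+1$.
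3. If $q=Q$, he switches and keeps the level.
4. Otherwise he continues.

In epoch $J$ he probes instead of switching. The level required by rule 2 exists because $|\lambda|\le m\kappa$.

Put $E^*=E-\gamma\kappa i^2/2$, which is initially $0$. A downward switch by rule 2 adds at least $\gamma\kappa(1-i)$ to $E$ and adds $\gamma\kappa(\frac12-i)$ to $\gamma\kappa i^2/2$. The upward case is symmetric. So each switch by rule 2 increases $E^*$ by at least $\gamma\kappa/2$. No step decreases $E^*$, and hence $E\ge E^*\ge0$.

*Claim. A probe by rule 1 gives total weight at least $b_0+Lm\kappa/2$.*

At a correct label, this follows from (4), since $L-w\ge L/2$ and $\zeta/4\ge m\kappa/2$.

Now let the label $(j',i',q)$ be incorrect. The first checkpoint of the epoch had a correct label and has been passed, so $|u-z-A(j,i)|\le\zeta/4$. Put $\Delta=|A(j',i')-A(j,i)|\ge\zeta$. Then $|u-z-A(j',i')|\ge3\Delta/4$. With $\theta=\theta(j',q)$, we have
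$$b(j',i',\theta)-b(j,i,\theta)=(a_{i'}-a_i)(j'\tau-\theta)+(a_i-2w)(j'-j)\tau,$$
where $0\le j'\tau-\theta\le\tau/2$. We bound the absolute value of this difference in two cases.

- If $j'=j$, then $\Delta=|i-i'|\zeta$. The absolute value is at most $|i-i'|\gamma\tau/2=(2m+2)\gamma\Delta\le2w\Delta$.
- If $j'\ne j$, then $\Delta\ge|j-j'|\tau/2$. The absolute value is at most $w\tau/2+2w|j-j'|\tau\le5w\Delta$.

Also, $|b(j,i,\theta)-b(j,i,u)|\le L|\lambda|$. Since $K\ge10$, the total weight is at least
$$b_0+E+(3L/4-5w)\Delta\ \ge\ b_0+L\zeta/4\ \ge\ b_0+Lm\kappa/2 .$$
This proves the claim.

**Counting moves.** Consider a play against this strategy that reaches a goal with weight less than $b_0+Lm\kappa/2$. By the claim, rule 1 is never used. The play therefore ends with a probe in epoch $J$, and (4) shows that $E^*<Lm\kappa/2$ at that point.

Call an epoch *lossy* if $E^*$ increases by at least $\gamma\kappa/2$ during it. Fewer than $Lm/\gamma=(J-1)/2$ epochs are lossy. So at least $(J-1)/2\ge J/4$ of the first $J-1$ epochs are not lossy.

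In such an epoch, rule 2 is not used, and every crossing of the toll lasts less than $\kappa/2$. Suppose that a crossing leads from $\mathsf{arr}(j,i,q)$ to $\mathsf{dep}(j,i,q')$. Both checkpoints satisfy $|\lambda+i\kappa|<\kappa$. Hence
$$|\theta(j,q)-\theta(j,q')|<2\kappa+\kappa/2<\delta,$$
which forces $q'=q$. The index thus rises from $0$ to $Q$ one step at a time, and the epoch contains $Q$ crossings. The play has at least $hF\cdot JQ/4$ moves.

It follows that $N(\epsilon)\ge hFJQ/4$ whenever
$$\epsilon<\frac{Lm\kappa}{2}=\frac{K^2mw}{16JQ}.$$
Given $p$, take $Q=\lfloor K^2mp/(32J)\rfloor$. For large $p$, we have $Q\ge m(m+1)$ and $Q\ge K^2mp/(64J)$. Then $\epsilon=w/p$ satisfies the condition, and
$$N(\epsilon)\ge\frac{hF\,K^2m\,p}{256}=\Omega\!\left(F\cdot\frac{nrwT^2}{\epsilon}\right).\qquad∎$$

### C.4 Proof of Theorem 10(c)

All rates are zero, and there are two tolls. The game starts in a location $\mathsf{home}$ of Max, who may move to a goal or hand over to Min. She then has two choices.

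- She may enter the first toll. Its exit leads back to $\mathsf{home}$, with weight $-1$ and guard $u\le1$.
- If $u\le1$, she may reset $z$ and enter the second toll, in which each corridor transition has weight $W$. At its exit, provided that $z\le1$, she may reset $z$ and enter it again, or move to a goal if $u=K$.

Max can secure $0$ at once. Min can also guarantee $0$. She first crosses the first toll $KhFW$ times before time $1$. She then crosses the second toll $K$ times, leaving it at times $1,\dots,K$. The accumulated weight is never positive, wherever Max stops the play. So the value is $0$.

Now let Max always hand over. To reach a goal, Min must cross the second toll at least $K-1$ times, which costs at least $(K-1)hFW$. To finish with weight at most $1$, she must cross the first toll at least $(K-1)hFW-1$ times. All weights are integers, so
$$N(1)\ge hF\big((K-1)hFW-1\big)=\Omega(F^2n^2TW).\qquad∎$$
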